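\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\reg}{\mathit{reg}}
\newcommand{\short}{\mathit{short}}

\begin{document}

\title{Weighted Sets of Processes and the Price of a Prior:\\
Tight Regret Bounds for Bayesian Prediction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An agent predicts a sequence generated by an unknown member of an arbitrary
set of stochastic processes. Ryabko showed that, for a finite alphabet and
logarithmic loss, some prior on the set comes within $O(\log n)$ of any given
predictor, at every time $n$ and for every process in the set. He also showed
that the excess loss cannot always be bounded, and left the gap open. We close
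it at its lower end. For every nonnegative $\theta(n)\to\infty$, some prior
has excess loss at most $1+\theta(n)$ nats. This holds for every measurable
alphabet, and the constant $1$ is optimal. The proof works with \emph{weighted
sets of probabilities} in place of priors, and makes the weights as large as a
concave functional permits. We then turn to bounded losses on finite
alphabets. The excess loss can be made to grow arbitrarily slowly if and only
if the loss is mixable. For any loss with values in $[0,1]$ it can be kept
below $(1+o(1))\sqrt{2n\ln\ln n}$, and for zero--one loss this is tight,
including the constant.
\end{abstract}

\section{Introduction}

A forecaster seldom knows the law that governs her data. Typically she has a
set $\cP$ of candidate laws, and the usual advice is to put a prior on $\cP$
and predict by conditioning. But there are many other ways to predict. How
much can she lose by following the advice, if she chooses the prior as well as
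possible?

A small example shows that she may have to lose something. Each evening, a
harbor pilot announces the probability that the lamp in the lighthouse will
work that night. Her loss is the negative logarithm of the probability that she
gave to what happens. She has one hypothesis $\mu^k$ for each $k\ge0$, which
says that the lamp works for exactly $k$ nights and never again. Her rival
simply announces every evening that the lamp will work. After $n$ good nights
the rival has lost nothing. If the pilot's prior gives weight $\alpha_k$ to
$\mu^k$, she has lost $-\ln\sum_{k\ge n}\alpha_k$. This tends to infinity for
every prior, although, as Table~\ref{tab:lamp} suggests, she can make it do so
as slowly as she likes.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|}\hline
Prior weight of $\{\mu^k:k\ge n\}$ & Loss after $n$ good nights\\ \hline
$2^{-n}$ & $n\ln2$\\ \hline
$1/(n+1)$ & $\ln(n+1)$\\ \hline
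$1/\ln(n+e)$ & $\ln\ln(n+e)$\\ \hline
\end{tabular}
\caption{Three priors for the lighthouse problem.}
\label{tab:lamp}
\end{table}

In general, $\cP$ may be uncountable, its members may have any dependence
structure, and the rival may be any predictor at all. The agent's
\emph{regret} at time $n$ is the amount by which her expected cumulative loss
exceeds the rival's, in the worst case over $\cP$. She knows the rival's
method, but must use one prior for all $n$.

Ryabko studied this problem for finite alphabets and logarithmic loss. He
showed that if any predictor has vanishing average error on all of $\cP$, then
so does some prior \cite{R10}, and then that some prior always attains the
minimax asymptotic average loss \cite{R16}. His strongest result is that regret
$O(\log n)$ is always achievable \cite{R18}. Against this he proved a lower
bound that, like the one for the lighthouse, diverges but may do so arbitrarily
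slowly. The gap is pointed out in \cite{R18} and again in his book
\cite[Section 4.1.2]{R20}. As far as we know, it has remained open.

There is a natural reason to expect the answer to be $\log n$. For a finite
alphabet and a single horizon, a suitable prior makes the regret as small as
one wishes. This is a complete class theorem in the tradition of Wald
\cite{Wald}, and follows from the geometry of information projections
\cite{Csiszar,GD}. But different horizons call for different priors. If we give
a share $w_n$ of the total weight to the prior for horizon $n$, we get the
bound $\ln(1/w_n)$, and $w_n\le1/n$ infinitely often.

We show that this division of weight is unnecessary. For every $T$, a single
prior has regret at most one nat at all horizons up to $T$, and no smaller
constant will do. It follows that regret $1+\theta(n)$ is achievable for every
nonnegative $\theta$ that tends to infinity. Thus, up to one nat, no prediction
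problem is harder for a Bayesian than the lighthouse. The result needs no
assumption on the alphabet or on $\cP$, not even a common dominating measure.

The proof uses unnormalized weights, following Halpern and Leung \cite{HL}. They represent
uncertainty by a \emph{weighted set of probabilities}, in which each measure
has a weight, the weights need not sum to $1$, and evidence multiplies each
weight by a likelihood. They identify a weighted measure with a sub-probability
measure, and obtain canonical weights by taking the largest ones consistent
with a concave functional. Their aim is to axiomatize a decision rule, minimax
weighted expected regret. Our way of choosing weights resembles theirs. We use
their representation, though not their decision rule. The benefit is that one weight can be
raised without lowering any other, and raising a weight never hurts at any
horizon. We raise weights for one horizon after another, and a single bounded
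functional pays for all the increases.

We then ask whether the result is special to logarithmic loss. For bounded
losses on a finite alphabet, we prove that regret can be made to grow
arbitrarily slowly exactly when the loss is \emph{mixable}, as squared error
is. For every loss with values in $[0,1]$, regret
$(1+o(1))\sqrt{2n\ln\ln n}$ is achievable, and this cannot be improved for the
problem of guessing the next bit.

Several other ingredients have precedents. Our maximality argument is related
to the exhaustion argument of Halmos and Savage \cite{HS} and to Ekeland's
variational principle \cite{Ekeland}. For bounded losses we use a fixed point
to turn a guarantee that holds under the agent's own beliefs into one that holds
under every hypothesis. This device goes back to Levin \cite{Levin}; see also
Sandroni \cite{Sandroni}. Chernov, Kalnishkan, Zhdanov, and Vovk \cite{CKZV}
combine it with exponential supermartingales of the kind that we use. In these
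works the forecaster may use any measure, whereas ours must use a countable
mixture of members of $\cP$. Our lower bounds for bounded losses exploit the
slowness with which a posterior changes sides, which van Erven, Gr\"unwald, and
de Rooij \cite{EGR} call the catch-up phenomenon.

Sections~\ref{sec:weighted} and~\ref{sec:regret} define weighted sets of
processes and regret. Section~\ref{sec:log} treats logarithmic loss.
Section~\ref{sec:bounded} states the results for bounded losses and proves the
upper bounds, and Section~\ref{sec:lower} proves the matching lower bounds.
Section~\ref{sec:conclusion} discusses what remains open.

\section{Weighted Sets of Processes}\label{sec:weighted}

Let $X$ be a measurable space, the \emph{alphabet}. A \emph{process} is a
probability measure on $X^\infty$. Let $\cF_n$ be the $\sigma$-algebra
generated by the first $n$ symbols, and let $\mu_n$ be the restriction of a
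measure $\mu$ to $\cF_n$. Throughout, $\cP$ is an arbitrary nonempty set of
processes.

A \emph{weighted set} over $\cP$ is an assignment $\alpha$ of a weight
$\alpha_\mu\ge0$ to each $\mu\in\cP$, such that the total weight
$|\alpha|=\sum_\mu\alpha_\mu$ is finite. Only countably many weights can be
positive. We order weighted sets pointwise, and put
$$\nu^\alpha=\sum_{\mu\in\cP}\alpha_\mu\,\mu.$$
A \emph{prior} is a weighted set with $|\alpha|=1$. Our lower bounds all use
countable sets $\cP$, so they would not be affected by allowing priors that are
not discrete.

Suppose that $X$ is finite. For a finite word $h\in X^*$, let $\mu(h)$ be the
probability that the sequence begins with $h$. On observing $h$,
\emph{likelihood updating} conditions each $\mu$ on $h$ and changes its weight
to $\alpha_\mu\mu(h)$. Halpern and Leung rescale the new weights to have
supremum $1$. Rescaling them to have sum $1$ gives the posterior. We will
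mostly leave them unscaled.

The following observation bounds how badly a mixture can do under one of its
weighted components.

\begin{proposition}\label{prop:ville}
Let $\nu$ and $\sigma$ be processes with $w\sigma\le\nu$, where $w>0$. If
$(Z_n)_{n\ge0}$ is a positive supermartingale under $\nu$ with $Z_0=1$, then
$$E_\sigma\Bigl[\sup_{n\ge0}\ln Z_n\Bigr]\le1+\ln(1/w).$$
\end{proposition}

\begin{proof}
By Ville's inequality \cite{Ville}, the event $\sup_n\ln Z_n>u$ has
$\nu$-probability at most $e^{-u}$. Its $\sigma$-probability is therefore at
most $\min(1,e^{-u}/w)$. Integrate over $u\ge0$.
\end{proof}

\section{Regret Against a Rival}\label{sec:regret}

For logarithmic loss, a predictor is itself a process $\rho$. Its loss by time
$n$ when the truth is $\mu$ is the relative entropy
$$L_n(\mu,\rho)=D(\mu_n\,\|\,\rho_n)\in[0,\infty],$$
measured in nats. For finite $X$, this is the expected amount by which
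$-\sum_{t\le n}\ln\rho(x_t\mid x_{<t})$ exceeds the same sum for $\mu$. We want
a prior $\alpha$ such that $L_n(\mu,\nu^\alpha)$ is never much larger than
$L_n(\mu,\rho)$.

For bounded losses, we assume that $X$ is finite, and identify an \emph{act}
with its vector of losses $a\in[0,1]^X$. The available acts form a nonempty
compact convex set $A\subseteq[0,1]^X$; convexity means that randomization is
allowed. For a distribution $p\in\Delta(X)$, let
$$H(p)=\min_{a\in A}p\cdot a,$$
and call an act that attains the minimum \emph{optimal for $p$}. For
$X=\{0,1\}$, \emph{zero--one loss} is given by the convex hull of $(0,1)$ and
$(1,0)$, and \emph{squared error} by the convex hull of
$\{(u^2,(1-u)^2):u\in[0,1]\}$.

A \emph{strategy} is a function from $X^*$ to $A$. For strategies $\beta$ and
$\delta$, define
$$R_n=\sum_{t=1}^n\bigl(\beta(x_{<t})(x_t)-\delta(x_{<t})(x_t)\bigr),
\qquad
\reg_n(\beta,\delta)=\sup_{\mu\in\cP}E_\mu R_n.$$

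\begin{definition}
A strategy $\beta$ is \emph{Bayesian} if there is a prior $\alpha$ on $\cP$
such that, for every word $h$,
\begin{itemize}
\item[(a)] $\nu^\alpha(h)>0$ whenever $\mu(h)>0$ for some $\mu\in\cP$; and
\item[(b)] $\beta(h)$ minimizes $\sum_x\nu^\alpha(hx)\,a(x)$ over $a\in A$.
\end{itemize}
\end{definition}

Condition (a) ensures that the posterior is defined at every history that can
occur. Condition (b) lets the agent choose how to break ties, and this freedom
is needed. Suppose that the loss is zero--one, $\cP$ contains all deterministic
sequences, and the rival guesses by tossing a coin. An agent who never
randomizes errs at every step of some sequence, and so has regret $n/2$. For
squared error, there are no ties to break.

Finally, a \emph{rate} is a function $\theta$ from the positive integers to
$[0,\infty)$ such that $\theta(n)\to\infty$.

\section{The Price of a Prior Under Logarithmic Loss}\label{sec:log}

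\begin{theorem}\label{thm:log}
For every measurable space $X$, set $\cP$ of processes, process $\rho$, and
rate $\theta$, there is a prior $\alpha$ on $\cP$ such that
$$L_n(\mu,\nu^\alpha)\le L_n(\mu,\rho)+1+\theta(n)
\quad\mbox{for all $\mu\in\cP$ and $n\ge1$}.$$
Conversely, for every $c<1$, there are a finite set $\cP$ of binary processes,
a process $\rho$, and a horizon $T$ such that every prior $\alpha$ on $\cP$ has
$L_n(\mu,\nu^\alpha)>L_n(\mu,\rho)+c$ for some $\mu\in\cP$ and $n\le T$.
\end{theorem}

A rate may vanish up to time $T$, so the second part shows that the constant
$1$ cannot be lowered. Ryabko's lower bound, or the lighthouse example, shows
that $\theta$ cannot be replaced by any function that fails to tend to
infinity.

The full proof is in the appendix; here is the idea. Fix $T$. For each $n\le T$
we define a number $I_n(\alpha)\in[0,1]$ that measures how much of $\rho_n$ is
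covered by $\nu^\alpha_n$. It has two important properties. First, its
derivative with respect to $\alpha_\mu$ bounds the regret under $\mu$ at time
$n$. Second, $I_n\ge I_{n+1}$, because covering long words also covers their
prefixes.

Start with all weights $0$, and raise them as far as possible subject to
$|\alpha|\le I_T(\alpha)$. When no weight can be raised further, every
derivative is at most $1$, so horizon $T$ is taken care of. By the second
property, $|\alpha|\le I_{T-1}(\alpha)$, and we can continue from where we
stopped. After all $T$ horizons, the total weight is still at most $1$. It is
essential to work backwards. In the lighthouse example, weight on $\mu^n$
serves every horizon up to $n$ and no later one.

Theorem~\ref{thm:log} also handles countably many rivals $\rho^1,\rho^2,\ldots$
at once. Taking $\rho=\sum_iv_i\rho^i$, where the $v_i$ are positive and sum to
$1$, gives one prior with regret at most $\ln(1/v_i)+1+\theta(n)$ against each
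$\rho^i$. For instance, the rivals can be all computable predictors.

\section{Characterizing the Price for Bounded Losses}\label{sec:bounded}

In this section and the next, $X$ is finite. Let $S(p)=-\sum_xp(x)\ln p(x)$
denote Shannon entropy.

\begin{definition}
For $\eta>0$, the set $A$ is \emph{$\eta$-mixable} if $S-\eta H$ is concave on
$\Delta(X)$. It is \emph{mixable} if it is $\eta$-mixable for some $\eta>0$.
\end{definition}

Van Erven, Reid, and Williamson \cite{ERW} show that, for smooth proper losses,
this agrees with the notion of mixability from prediction with expert advice
\cite{Vovk}. We use only the definition above. Squared error has
$H(p)=p(0)p(1)$, and is $2$-mixable. Zero--one loss has
$H(p)=\min(p(0),p(1))$, and is not mixable because of the corner.

\begin{theorem}\label{thm:mix}
If $A$ is $\eta$-mixable, then for every set $\cP$, strategy $\delta$, and rate
$\theta$, some Bayesian strategy $\beta$ satisfies
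$$\reg_n(\beta,\delta)\le1+2/\eta+\theta(n)\quad\mbox{for all $n\ge1$}.$$
Conversely, if $A$ is not mixable, then there are a countable set $\cP$, a
strategy $\delta$, and a rate $\theta$ such that
$\sup_n(\reg_n(\beta,\delta)-\theta(n))=\infty$ for every Bayesian strategy
$\beta$.
\end{theorem}

\begin{theorem}\label{thm:lil}
For all $A$, $\cP$, and $\delta$, some Bayesian strategy $\beta$ satisfies
$$\reg_n(\beta,\delta)\le(1+o(1))\sqrt{2n\ln\ln n},$$
where the $o(1)$ term depends only on $n$. Conversely, for zero--one loss there
are a countable set $\cP$ and a strategy $\delta$ such that every Bayesian
strategy $\beta$ satisfies
$$\limsup_{n\to\infty}\frac{\reg_n(\beta,\delta)}{\sqrt{2n\ln\ln n}}\ge1.$$
\end{theorem}

Table~\ref{tab:summary} collects the three results.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}\hline
Loss & Alphabet & Achievable regret\\ \hline
Logarithmic (Ryabko \cite{R18}) & finite & $O(\log n)$\\ \hline
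Logarithmic (Theorem~\ref{thm:log}) & any & $1+\theta(n)$\\ \hline
Bounded and mixable (Theorem~\ref{thm:mix}) & finite & $O(1)+\theta(n)$\\ \hline
Bounded (Theorem~\ref{thm:lil}) & finite & $(1+o(1))\sqrt{2n\ln\ln n}$\\ \hline
\end{tabular}
\caption{The price of a prior. Here $\theta$ is an arbitrary rate.}
\label{tab:summary}
\end{table}

For a general loss, raising the weight of one hypothesis can hurt the agent
under another, so the construction of Section~\ref{sec:log} does not apply.
Instead, we fix weights $w_k$ in advance and choose the measures that carry
them. The $k$th measure will be a worst case, up to horizon $T_k$, for the very
strategy that the whole weighted set induces.

\begin{lemma}\label{lem:fixed}
Let $T_1,T_2,\ldots$ be positive integers, and let $w_1,w_2,\ldots$ be positive
numbers with sum less than $1$. For all $A$, $\cP$, and $\delta$, there is a
Bayesian strategy $\beta$ with the following property. Whenever $\eta>0$ and
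$\psi\ge0$ satisfy
\begin{equation}\label{eq:exp}
\sum_xp(x)\,e^{\eta(a(x)-d(x))}\le e^\psi
\end{equation}
for all $p\in\Delta(X)$, all $a$ optimal for $p$, and all $d\in A$, we have
$$\reg_n(\beta,\delta)\le1+\frac{1+\ln(1/w_k)+\psi T_k}{\eta}
\quad\mbox{for all $k$ and all $n\le T_k$}.$$
\end{lemma}

\begin{proof}
Since $X^*$ is countable, there is a countable mixture $\sigma^0$ of members of
$\cP$ that gives positive probability to every word to which some member of
$\cP$ does. Let $w_0=1-\sum_{k\ge1}w_k$. For each $k\ge1$, choose a finite set
$\cP_k\subseteq\cP$ such that every $\mu\in\cP$ is within $\ell_1$-distance
$1/T_k$ of some member of $\cP_k$, as distributions on $X^{T_k}$. This is
possible because $\Delta(X^{T_k})$ is totally bounded. Let
$$\mathcal{K}=\prod_{k\ge1}\Delta(\cP_k)\times A^{X^*},$$
with the product topology. A point of $\mathcal{K}$ specifies a mixture
$\sigma^k$ of $\cP_k$ for each $k\ge1$, and a strategy $\beta$. It thus
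determines
$$\nu=\sum_{k\ge0}w_k\sigma^k
\quad\mbox{and}\quad
G_k=\max_{0\le n\le T_k}R_n.$$
Each $\nu(h)$ is a continuous function of the point, as the series converges
uniformly. So is each value of the function $G_k:X^{T_k}\to[0,T_k]$.

Map this point to the set of all points
$((\tilde\sigma^k)_{k\ge1},\tilde\beta)$ such that each $\tilde\sigma^k$
maximizes the expectation of $G_k$ among mixtures of $\cP_k$, and each
$\tilde\beta(h)$ minimizes $\sum_x\nu(hx)a(x)$ over $a\in A$. Each objective is
jointly continuous, and is linear in the variable being chosen. So the
correspondence has nonempty convex values and a closed graph. By the theorem of
Fan \cite{Fan} and Glicksberg \cite{Glicksberg}, every such correspondence on a
nonempty compact convex subset of a locally convex Hausdorff space has a fixed
point.

At a fixed point, $\beta$ is Bayesian, with mixture $\nu$. Moreover, by the
choice of $\cP_k$ and the maximizing property of $\sigma^k$,
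$$E_\mu R_n\le E_\mu G_k\le1+E_{\sigma^k}G_k
\quad\mbox{for all $\mu\in\cP$ and $n\le T_k$}.$$
By (\ref{eq:exp}), $Z_n=\exp(\eta R_n-\psi n)$ is a supermartingale under
$\nu$. We have $\eta G_k\le\psi T_k+\sup_n\ln Z_n$ and $w_k\sigma^k\le\nu$, so
Proposition~\ref{prop:ville} gives the bound.
\end{proof}

The next lemma is a version of a known property of mixable losses (see
\cite{CKZV}). We derive it from our definition.

\begin{lemma}\label{lem:mix}
If $A$ is $\eta$-mixable, then (\ref{eq:exp}) holds with $\psi=0$.
\end{lemma}

\begin{proof}
Let $Z$ be the left side of (\ref{eq:exp}), and let
$q(x)=p(x)e^{\eta(a(x)-d(x))}/Z$. Since $p$ and $q$ have the same support,
$p_s=p+s(q-p)$ is a distribution with that support for all $s$ in an open
interval containing $[0,1]$. Define
$$\phi(s)=D(p_s\,\|\,p)-\eta\,(p_s\cdot a-H(p_s)).$$
This differs from $-(S-\eta H)(p_s)$ by an affine function of $s$, so it is
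convex. Also, $\phi(0)=0$ and $\phi(s)\le D(p_s\,\|\,p)=O(s^2)$. For small
$s>0$, convexity gives $\phi(1)\ge-\phi(-s)/s\ge-O(s)$. Hence $\phi(1)\ge0$,
and so
$$\eta\,q\cdot(a-d)\le\eta\,(q\cdot a-H(q))\le D(q\,\|\,p)
=\eta\,q\cdot(a-d)-\ln Z.$$
Thus $Z\le1$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:mix}
and~\ref{thm:lil}]
For Theorem~\ref{thm:mix}, choose $0=T_0<T_1<T_2<\cdots$ such that
$\theta(n)\ge k/\eta$ whenever $n>T_k$, and let $w_k=e^{-k}$. If
$T_{k-1}<n\le T_k$, then Lemmas~\ref{lem:fixed} and~\ref{lem:mix} give
$$\reg_n(\beta,\delta)\le1+(1+k)/\eta\le1+2/\eta+\theta(n).$$

For Theorem~\ref{thm:lil}, note that $a-d$ takes values in $[-1,1]$ and has
nonpositive mean under $p$. By Hoeffding's lemma \cite{Hoeffding},
(\ref{eq:exp}) holds with $\psi=\eta^2/2$ for every $\eta>0$. The strategy in
Lemma~\ref{lem:fixed} does not depend on $\eta$, so we may optimize $\eta$
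separately for each $k$. This gives
$$\reg_n(\beta,\delta)\le1+\sqrt{2T_k(1+\ln(1/w_k))}
\quad\mbox{for $n\le T_k$}.$$
Take $T_k=\lceil\exp(k/\ln(k+2))\rceil$ and $w_k=c/(k\ln^2(k+2))$, with $c>0$
small enough that the weights sum to less than $1$. Given $n$, use the least
$k$ with $T_k\ge n$. Since $T_k/T_{k-1}\to1$, we have $T_k\sim n$ and
$\ln(1/w_k)\sim\ln k\sim\ln\ln n$.
\end{proof}

\section{Slow Posteriors}\label{sec:lower}

Both lower bounds come from one construction. Divide time into seasons, and let
the $k$th hypothesis say that season $k$ is unusual and all others are normal.
The rival treats every season as unusual. A Bayesian cannot do so, since her
weights must tend to $0$, and she needs time to be convinced.

Formally, fix integers $0=n_0<n_1<\cdots$, and let \emph{season $k$} consist of
the times $t$ with $n_{k-1}<t\le n_k$. Fix distributions $p_k,q_k\in\Delta(X)$
of full support. Under $\mu^k$, the symbols are independent, with law $q_k$ in
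season $k$ and law $p_i$ in each season $i\ne k$. Let $\cP=\{\mu^k:k\ge1\}$.
Throughout season $k$, the rival $\delta$ plays an act that is optimal for
$q_k$. Under $\mu^k$, therefore, a time $t$ in season $k$ contributes
\begin{equation}\label{eq:step}
E_{\mu^k}\bigl[q_k\cdot\beta(x_{<t})-H(q_k)\bigr]
\end{equation}
to the expected regret, and the quantity in brackets is never negative. For $t$
in season $k$, let
$$\Lambda_t=\prod_{n_{k-1}<s<t}\frac{q_k(x_s)}{p_k(x_s)}.$$

\begin{lemma}\label{lem:odds}
For every prior $(\alpha_k)$ on $\cP$, there is a constant $K$ such that, for
all large $k$, all $t$ in season $k$, and all $x_{<t}$, the law of $x_t$ given
$x_{<t}$ under $\nu^\alpha$ is $(1-\pi)p_k+\pi q_k$, where $0\le\pi<1$ and
$$\frac{\pi}{1-\pi}\le K\alpha_k\Lambda_t.$$
\end{lemma}

\begin{proof}
Let $\pi$ be the posterior probability of $\mu^k$. Every other hypothesis gives
$x_t$ the law $p_k$. Fix $j$ with $\alpha_j>0$. For $k>j$,
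$$\frac{\pi}{1-\pi}\le
\frac{\alpha_k\,\mu^k(x_{<t})}{\alpha_j\,\mu^j(x_{<t})}.$$
The processes $\mu^k$ and $\mu^j$ differ only in seasons $j$ and $k$. Season
$j$ contributes a factor that is bounded independently of $k$ and $x_{<t}$, and
season $k$ contributes $\Lambda_t$.
\end{proof}

If $A$ is not mixable, we can find distributions that are hard to tell apart
but costly to confuse. Write
$\chi^2(q,p)=\sum_x(q(x)-p(x))^2/p(x)$.

\begin{lemma}\label{lem:pair}
If $A$ is not mixable, then for every $M>0$ there are distinct distributions
$p$ and $q$ of full support such that $q\cdot a-H(q)\ge M\chi^2(q,p)$ whenever
$a$ is optimal for $(1-\pi)p+\pi q$ for some $\pi\in[0,1/3]$.
\end{lemma}

\begin{proof}
Let $\eta=1/(10M)$. The function $S-\eta H$ is continuous and not concave, so
it fails to be concave on some segment $p_s=p_0+sv$, $s\in[0,1]$, of
distributions with full support. A continuous function whose second differences
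are nonpositive on arbitrarily fine uniform grids is concave. Hence there are
arbitrarily small $u>0$, and points $s\in[u,1-u]$ depending on $u$, for which
$$\Gamma:=2H(p_s)-H(p_{s-u})-H(p_{s+u})
>\frac{2S(p_s)-S(p_{s-u})-S(p_{s+u})}{\eta}.$$
Let $J(s)=\sum_xv(x)^2/p_s(x)$. The numerator on the right is
$(1+o(1))u^2J(s)$ as $u\to0$, uniformly in $s$. Take $p=p_{s-2u}$ and
$q=p_{s+u}$, which have full support when $u$ is small. Then
$\chi^2(q,p)=(9+o(1))u^2J(s)$, so $\Gamma\ge M\chi^2(q,p)$ when $u$ is small
enough.

If $\pi\le1/3$, then $(1-\pi)p+\pi q=p_{s'}$ for some $s'\le s-u$. Let $a$ be
optimal for $p_{s'}$, and put $f(y)=p_y\cdot a-H(p_y)$. The function $f$ is
convex and nonnegative, and $f(s')=0$. So $0\le f(s-u)\le f(s)$, and
$$q\cdot a-H(q)=f(s+u)\ge f(s+u)+f(s-u)-2f(s)=\Gamma.$$
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:mix}]
Define the seasons inductively. Given $n_{k-1}$, obtain $p_k$ and $q_k$ from
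Lemma~\ref{lem:pair} with $M=M_k=2(n_{k-1}+2k)$. Let $\xi_k=\chi^2(q_k,p_k)$,
and give season $k$ length $\lceil1/\xi_k\rceil$. For $t$ in season $k$,
$$E_{\mu^k}\Lambda_t=(1+\xi_k)^{t-n_{k-1}-1}\le e.$$
Consider any Bayesian strategy, with prior $(\alpha_k)$. Since $\alpha_k\to0$,
Lemma~\ref{lem:odds} and Markov's inequality show that, for all large $k$ and
each $t$ in season $k$, we have $\pi\le1/3$ with $\mu^k$-probability at least
$1/2$. Each term (\ref{eq:step}) is then at least $M_k\xi_k/2$. Each earlier
time contributes at least $-1$, so
$$\reg_{n_k}(\beta,\delta)\ge M_k/2-n_{k-1}=2k$$
for all large $k$. Take $\theta(n)=k$ for $n$ in season $k$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:lil}]
Let $n_k=k!$ for $k\ge1$, and let $\lambda_k=\ln k$. Put $b_k=c_k=0$ for
$k\le2$, and for $k\ge3$ put
$$b_k=\sqrt{2(\lambda_k-\lambda_k^{3/4})/n_k},\qquad c_k=b_k/\lambda_k.$$
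Let $q_k(1)=(1+b_k)/2$ and $p_k(1)=(1-c_k)/2$. The rival always guesses $1$.

Let $t$ be in season $k$. Under $\mu^k$, the variable $\ln\Lambda_t$ is a sum
of fewer than $n_k$ independent terms. Each has size $O(b_k)$ and mean
$D(q_k\,\|\,p_k)=(b_k+c_k)^2/2+O(b_k^3)$. So $\ln\Lambda_t$ has variance
$O(\lambda_k)$, and its mean is at most
$$(\lambda_k-\lambda_k^{3/4})(1+1/\lambda_k)^2+O(n_kb_k^3)
=\lambda_k-\lambda_k^{3/4}+O(1).$$
By Chebyshev's inequality,
$\ln\Lambda_t\le\lambda_k-\lambda_k^{3/4}/2$ with probability
$1-O(\lambda_k^{-1/2})$, uniformly in $t$.

Consider any Bayesian strategy, with prior $(\alpha_k)$. Since the weights are
summable, $\alpha_k\le1/k=e^{-\lambda_k}$ for infinitely many $k$. For large
such $k$, on the event just described, Lemma~\ref{lem:odds} gives
$$\frac{\pi}{1-\pi}\le K\exp(-\lambda_k^{3/4}/2)<\frac1{\lambda_k}
=\frac{c_k}{b_k}.$$
The agent then considers $0$ strictly more likely than $1$, so she guesses $0$,
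and the bracket in (\ref{eq:step}) equals $b_k$. Season $k$ has length
$(1-1/k)n_k$, so it contributes at least $(1-o(1))b_kn_k$ to
$E_{\mu^k}R_{n_k}$.

In a season $i<k$, the expected losses of any two acts differ by at most $c_i$.
As $c_in_i\le\sqrt{2n_i}$, the earlier seasons together contribute at least
$-\sum_{i<k}\sqrt{2n_i}=-o(\sqrt{n_k})$. Thus, along these values of $k$,
$$\reg_{n_k}(\beta,\delta)\ge(1-o(1))\sqrt{2n_k\ln k}.$$
Since $\ln\ln k!\sim\ln k$, the result follows.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have determined what an agent gives up, in the worst case, by committing to
one well-chosen prior for all time. Under logarithmic loss it is one nat plus a
term that grows as slowly as she wishes. Among bounded losses, arbitrarily slow
growth characterizes mixability, and the largest possible price has the form of
the law of the iterated logarithm.

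These are existence results. The prior depends on the rival and on the rate,
and we obtain it from Zorn's lemma or from a fixed point. It would be useful to
know for which sets $\cP$ such a prior can be computed efficiently. We also do
not know whether Theorems~\ref{thm:mix} and~\ref{thm:lil} extend to countably
infinite alphabets. Finally, we have assumed throughout that the data come from
a member of $\cP$. Ryabko \cite{R16b} shows that, without this assumption, every
Bayesian predictor may be suboptimal even asymptotically.

\appendix

\section{Proof of Theorem~\ref{thm:log}}

The first three subsections prove the upper bound, with $X$, $\cP$, and $\rho$
fixed. The last proves the lower bound.

\subsection{Reducing to a bounded horizon}

For a finite measure $\nu$ on $X^\infty$, let $r_n^\nu$ be the density, with
respect to $\rho_n$, of the absolutely continuous part of $\nu_n$. We write
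$r_n^\alpha$ when $\nu=\nu^\alpha$. A countable sum of measures that are
singular with respect to $\rho_n$ is again singular, so
\begin{equation}\label{eq:linear}
r_n^\alpha=\sum_\mu\alpha_\mu r_n^\mu\qquad\mbox{$\rho$-almost surely}.
\end{equation}
Let $\ln^+y=\max(\ln y,0)$, and define the \emph{shortfall} of $\alpha$ under
$\mu$ by
$$\short_n(\mu,\alpha)=E_\rho\bigl[r_n^\mu\,\ln^+(1/r_n^\alpha)\bigr],$$
where $\ln^+(1/0)=\infty$ and $0\cdot\infty=0$. The function
$r\mapsto\ln^+(1/r)$ is nonincreasing and convex. By (\ref{eq:linear}), the
shortfall is therefore nonincreasing in $\alpha$, and convex in $\alpha$, even
for countable convex combinations.

\begin{lemma}\label{lem:short}
If $\alpha$ is a prior, then
$L_n(\mu,\nu^\alpha)\le L_n(\mu,\rho)+\short_n(\mu,\alpha)$.
\end{lemma}

\begin{proof}
We may assume that the right side is finite. Then $\mu_n$ is absolutely
continuous with respect to $\rho_n$, so
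$\short_n(\mu,\alpha)=E_\mu\ln^+(1/r_n^\alpha)$. In particular, $r_n^\alpha>0$
holds $\mu$-almost surely. The singular part of $\nu_n^\alpha$ is carried by a
$\rho_n$-null set, which is also $\mu_n$-null. Hence $\mu_n$ has a density with
respect to $\nu_n^\alpha$, and this density equals $r_n^\mu/r_n^\alpha$
$\mu$-almost surely. Thus
$$L_n(\mu,\nu^\alpha)=E_\mu\ln(r_n^\mu/r_n^\alpha)
\le L_n(\mu,\rho)+E_\mu\ln^+(1/r_n^\alpha).$$
\end{proof}

The main step is the following lemma.

\begin{lemma}\label{lem:main}
For every $T$, there is a prior $\alpha$ such that $\short_n(\mu,\alpha)\le1$
for all $\mu\in\cP$ and $n\le T$.
\end{lemma}

To see that it suffices, choose $0=T_0<T_1<T_2<\cdots$ such that
$\theta(n)\ge k\ln2$ whenever $n>T_k$. Let $\alpha^k$ be the prior that
Lemma~\ref{lem:main} gives for $T_k$, and let
$\alpha=\sum_{k\ge1}2^{-k}\alpha^k$. Suppose that $T_{k-1}<n\le T_k$, and put
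$$\bar\alpha=2^{k-1}\sum_{j\ge k}2^{-j}\alpha^j.$$
This is a convex combination of priors whose shortfall at time $n$ is at most
$1$, so $\short_n(\mu,\bar\alpha)\le1$. Since
$\alpha\ge2^{-(k-1)}\bar\alpha$ and $E_\rho r_n^\mu\le1$,
$$\short_n(\mu,\alpha)\le\short_n(\mu,\bar\alpha)+(k-1)\ln2\le1+\theta(n).$$
Lemma~\ref{lem:short} now gives the upper bound in Theorem~\ref{thm:log}.

\subsection{A functional on weighted sets}

For $r\ge0$, let
$$g(r)=\int_0^r\ln^+(1/y)\,dy=
\begin{cases}r-r\ln r&\mbox{if $r\le1$,}\\ 1&\mbox{if $r\ge1$.}\end{cases}$$
The function $g$ is concave and nondecreasing, with values in $[0,1]$. For a
weighted set $\alpha$, define
$$I_n(\alpha)=E_\rho\,g(r_n^\alpha).$$
Let $1_\mu$ be the weighted set that gives weight $1$ to $\mu$ and weight $0$
to everything else.

\begin{lemma}\label{lem:I}
For all weighted sets $\alpha$ and $\alpha'$, all $\mu\in\cP$, and all $n\ge1$:
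\begin{itemize}
\item[(a)] $0\le I_n(\alpha)\le1$, and $\alpha\le\alpha'$ implies
$I_n(\alpha)\le I_n(\alpha')$;
\item[(b)] $I_{n+1}(\alpha)\le I_n(\alpha)$;
\item[(c)] $\displaystyle\lim_{s\downarrow0}
\frac{I_n(\alpha+s1_\mu)-I_n(\alpha)}{s}=\short_n(\mu,\alpha)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from (\ref{eq:linear}) and the properties of $g$.

For part (b), consider the measure $B\mapsto\int_Br_{n+1}^\alpha\,d\rho$ on
$\cF_n$. It is at most $\nu_n^\alpha$, and is absolutely continuous with
respect to $\rho_n$. It is therefore at most the absolutely continuous part of
$\nu_n^\alpha$. That is, $E_\rho[r_{n+1}^\alpha\mid\cF_n]\le r_n^\alpha$ almost
surely. By Jensen's inequality and the monotonicity of $g$,
$$I_{n+1}(\alpha)\le E_\rho\,g\bigl(E_\rho[r_{n+1}^\alpha\mid\cF_n]\bigr)
\le I_n(\alpha).$$

For part (c), the quotient $(g(r_n^\alpha+sr_n^\mu)-g(r_n^\alpha))/s$ is
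nonnegative. By concavity, it increases to $r_n^\mu\ln^+(1/r_n^\alpha)$ as $s$
decreases to $0$. Apply the monotone convergence theorem.
\end{proof}

\subsection{Choosing maximal weights}

Call a weighted set $\alpha$ \emph{$n$-affordable} if $|\alpha|\le I_n(\alpha)$.
By Lemma~\ref{lem:I}(a), such a weighted set has total weight at most $1$.

\begin{lemma}\label{lem:max}
If $\alpha$ is $n$-affordable, then there is an $n$-affordable
$\alpha'\ge\alpha$ such that $\short_n(\mu,\alpha')\le1$ for all $\mu\in\cP$.
\end{lemma}

\begin{proof}
Consider the $n$-affordable weighted sets that are at least $\alpha$. Let
$\mathcal{C}$ be a nonempty chain of them, and let $\alpha^*$ be its pointwise
supremum. Since $\mathcal{C}$ is totally ordered, for every finite
$F\subseteq\cP$ we have
$$\sum_{\mu\in F}\alpha^*_\mu
=\sup_{\gamma\in\mathcal{C}}\sum_{\mu\in F}\gamma_\mu.$$
Taking the supremum over $F$ gives
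$|\alpha^*|=\sup_{\gamma\in\mathcal{C}}|\gamma|\le1$, so $\alpha^*$ is a
weighted set. By Lemma~\ref{lem:I}(a),
$$|\alpha^*|\le\sup_{\gamma\in\mathcal{C}}I_n(\gamma)\le I_n(\alpha^*).$$
Thus $\alpha^*$ is an $n$-affordable upper bound for $\mathcal{C}$. By Zorn's
lemma, there is a maximal $n$-affordable $\alpha'\ge\alpha$.

For every $\mu\in\cP$ and $s>0$, maximality implies that $\alpha'+s1_\mu$ is
not $n$-affordable. Hence
$$I_n(\alpha'+s1_\mu)<|\alpha'|+s\le I_n(\alpha')+s.$$
By Lemma~\ref{lem:I}(c), $\short_n(\mu,\alpha')\le1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $\alpha^{(T+1)}=0$, which is $(T+1)$-affordable. For $n=T,T-1,\ldots,1$,
suppose that $\alpha^{(n+1)}$ is $(n+1)$-affordable. By Lemma~\ref{lem:I}(b),
it is also $n$-affordable. Lemma~\ref{lem:max} gives an $n$-affordable
$\alpha^{(n)}\ge\alpha^{(n+1)}$ with $\short_n(\mu,\alpha^{(n)})\le1$ for all
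$\mu\in\cP$.

At the end, $|\alpha^{(1)}|\le1$. Add the remaining weight $1-|\alpha^{(1)}|$
to any member of $\cP$ to obtain a prior $\alpha$. For each $n\le T$ we have
$\alpha\ge\alpha^{(n)}$, so
$\short_n(\mu,\alpha)\le\short_n(\mu,\alpha^{(n)})\le1$.
\end{proof}

\subsection{Optimality of the constant}

We modify the lighthouse example so that the lamp flickers once, a random time
before its breakdown. Fix $z\in(0,1)$ and integers $T\ge m\ge1$. Let $q$ be the
distribution on the nonnegative integers with
$$q(j)=\frac{(1-z)z^j}{1-z^m}\quad\mbox{for $j<m$},$$
and $q(j)=0$ otherwise. Note that $q(j+i)\le z^iq(j)$ for all $i,j\ge0$.

For $m\le n\le T$, the process $\mu^n$ draws $j$ from $q$, and produces the
binary sequence that has a $1$ exactly at times $n-j$ and $n+1$. Let $\cP$
consist of these $T-m+1$ processes. The rival $\rho$ produces a sequence with a
single $1$, at a time chosen uniformly from $\{1,\ldots,T\}$.

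Let $(\alpha_n)$ be any prior on $\cP$, and put $\alpha_n=0$ for $n>T$. Define
$$W_n=\sum_{i\ge0}z^i\alpha_{n+i}.$$
Since $\sum_{n=m}^TW_n\le1/(1-z)$, there is an $n$ with $m\le n\le T$ and
$$W_n\le\frac1{(1-z)(T-m+1)}.$$

Under $\mu^n$, the first $n$ symbols form, with probability $q(j)$, the word
$h_j$ whose only $1$ is at time $n-j$. We have $\rho(h_j)=1/T$. If $n'<n$, then
$\mu^{n'}(h_j)=0$, because $\mu^{n'}$ has produced two $1$s by time $n$. For
$0\le i\le T-n$, we have $\mu^{n+i}(h_j)=q(j+i)\le z^iq(j)$. Hence
$\nu^\alpha(h_j)\le q(j)W_n$, and
\begin{align*}
L_n(\mu^n,\nu^\alpha)-L_n(\mu^n,\rho)
&=\sum_{j<m}q(j)\ln\frac{\rho(h_j)}{\nu^\alpha(h_j)}\\
&\ge S(q)+\ln(1-z)+\ln\frac{T-m+1}{T}.
\end{align*}
The last expression does not depend on the prior. As $T\to\infty$ and then
$m\to\infty$, it tends to $z\ln(1/z)/(1-z)$, which in turn tends to $1$ as
$z\to1$. So it exceeds any given $c<1$ for suitable $z$, $m$, and $T$. This
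completes the proof of Theorem~\ref{thm:log}. \qed

\end{document}
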